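\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\br}{\bar\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vg}{\mathbf g}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\overline\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Long-time asymptotics without confinement or uniqueness]{Long-time asymptotics for viscous hydrodynamic models of collective behavior without confinement or uniqueness of equilibria}
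\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional compressible Navier--Stokes system with pressure $a\vr^m$, $m>3/2$, a nonlocal force and optional damping. Without confinement, for Newtonian attraction and, if $m\ge2$, for general attractive kernels, every weak solution of finite mass and energy resolves into stationary profiles of fixed masses and a dispersing remainder. This holds as $t\to\infty$, not only along subsequences, and needs neither symmetry nor smallness. Under confinement, or in a smooth bounded domain, we prove convergence to a single equilibrium in situations where the equilibria form a continuum. In particular, without interaction every weak solution converges for every $C^3$ potential, so that the connectedness hypothesis of Feireisl and Petzeltov\'a can be dropped. Both results come from a quadratic bound on the mass flux through regions close to vacuum.
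\end{abstract}

\maketitle

\section{Introduction}

Swarms, cell colonies and gaseous stars are often modelled as compressible fluids in which pressure competes with a long-range force. We consider the system
\begin{equation}\label{sys}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+a\nabla\vr^m&=\mu\Delta\vu+(\lambda+\mu)\nabla\Div\vu-\vr\nabla V_\vr-\kappa\vr\vu
\end{split}
\end{equation}
for the density $\vr$ and the velocity $\vu$ in $(0,\infty)\times\Omega$. Here $V_\vr=K*\vr+\Phi$ is built from an interaction kernel $K$ and an external potential $\Phi$, and
\[
\mu>0,\qquad \lambda+\tfrac23\mu\ge0,\qquad a>0,\qquad \kappa\ge0,\qquad m>\tfrac32 .
\]
The domain $\Omega$ is either $\R^3$, with $\vu$ vanishing at infinity, or smooth and bounded, with $\vu|_{\partial\Omega}=0$. The total energy is
\[
E(t)=\int\tfrac12\vr|\vu|^2\,dx+\F[\vr],\qquad
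\F[\vr]=\int\Big(\frac a{m-1}\vr^m+\frac12\vr\,K*\vr+\vr\Phi\Big)dx .
\]
Since viscosity dissipates it, one expects the fluid to come to rest with a density $\sigma$ satisfying
\begin{equation}\label{stat}
a\nabla\sigma^m+\sigma\nabla V_\sigma=0\quad\text{in }\Omega .
\end{equation}

Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} constructed global weak solutions for $\kappa=1$ within the Lions--Feireisl theory \cite{L98,FNP}. Their main asymptotic result, \cite[Theorem 2.3]{CWZ}, says that the limit points of $\vr(t)$ solve \eqref{stat}, and it gives convergence when the equilibrium is unique and the center of mass converges. In $\R^3$ it requires a superlinearly growing $\Phi$ and excludes Newtonian interaction. Those authors single out the removal of $\Phi$ as a difficult problem.

As far as we know, convergence results for attractive fluids without confinement have been restricted to symmetric or one-dimensional flows. Luo, Xin and Zeng \cite{LXZ} treat small radial perturbations of Lane--Emden stars with a free boundary. One-dimensional models are studied in \cite{CCTZ} and, recently, by Carrillo, Duan, Wr\'oblewska-Kami\'nska and Zhang \cite{CDWZ}. For self-gravitating flows without symmetry, global weak solutions \cite{DFPS} and conditional orbital stability \cite{Rein} are known. The equilibria themselves are well understood \cite{LY,CHVY,DYY}.

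The uniqueness assumption is an obstacle even when $K=0$. Feireisl and Petzeltov\'a \cite{FP} proved convergence when all sublevel sets of $\Phi$ are connected; see also \cite{NS00}. Exponential rates towards a unique equilibrium have since been obtained \cite{KPX,SX}. If $\Phi$ has several wells, however, there may be a continuum of equilibria with the same mass and the same energy \cite{Erban}. B\v rezina, Feireisl and Novotn\'y \cite{BFN} describe the case of a continuum of equilibria as an outstanding open problem.

Both difficulties have a common cause: mass might drift forever through nearly empty regions. The obvious bound for this flux is the square root of the dissipation, which need not be integrable in time. We show that wherever the fluid is free to move downhill the flux obeys a quadratic bound, and is therefore integrable. This freezes the masses of the separate lumps of fluid. We obtain a decomposition of every solution when attraction acts without confinement (Theorem \ref{T1}). We also obtain convergence without uniqueness (Theorem \ref{T2}), which settles the problem just mentioned for $C^3$ potentials and smooth domains.

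Several of our tools are borrowed. Testing with an inverse divergence of a function of the density goes back to \cite{L98,FNP}, and is used to obtain bounds quadratic in the dissipation in \cite{KPX}. The conical kernel of Section \ref{S4} is a form of Bogovski\u\i's \cite{Bog}. The iteration there is of De Giorgi type, as in energy methods for free boundaries \cite{ADS}. Splitting into receding profiles is the idea of concentration-compactness \cite{L84}, applied to parabolic equations in \cite{F97}.

Section \ref{S2} states the hypotheses and results. Section \ref{S3} contains uniform estimates and asymptotic compactness, and Section \ref{S4} the flux estimate. The theorems are proved in Section \ref{S5}. Section \ref{S6} extends them to alignment forces.

\section{Main results: Resolution and Convergence}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and extend densities and velocities by zero outside $\Omega$. The following hypothesis on the kernel is always in force.
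\begin{itemize}
\item[{\bf(HK)}] $K\in C^1(\R^3\setminus\{0\})\cap W^{1,q}_{loc}(\R^3)$ for some $q>\max\{1,\frac m{2(m-1)}\}$. Moreover $K$ is even, bounded below on $\{|x|\ge1\}$, and $\nabla K(x)\to0$ as $|x|\to\infty$.
\end{itemize}
We work in one of three settings: free, confined or bounded.
\begin{itemize}
\item[{\bf(HF)}] $\Omega=\R^3$ and $\Phi=0$.
\item[{\bf(HC)}] $\Omega=\R^3$, $0\le\Phi\in C^1(\R^3)$, $|\nabla\Phi|\le C(1+\Phi)$, and $\Phi(x)\to\infty$ as $|x|\to\infty$.
\item[{\bf(HB)}] $\Omega$ is a smooth bounded domain and $\Phi\in C^1(\cO)$.
\end{itemize}
Under {\bf(HB)} we add a constant to $\Phi$ and extend it to a nonnegative $C^1$ function on $\R^3$, bounded together with its gradient. In the free setting we need attraction.
\begin{itemize}
\item[{\bf(HA)}] $K(x)=k(|x|)$, and either $k(r)=-1/r$, or all of the following hold: $m\ge2$; $k\in C^\infty(0,\infty)$ and $k'>0$; $k'(r)\le Cr^{-2}$ for $r\le1$; as $r\to\infty$, either $k(r)\to0$, or $k(r)\to\infty$ with $k(2r)\le Ck(r)$.
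\end{itemize}

\begin{Remark}\label{Rhyp}\
\begin{itemize}
\item[i)] {\bf(HK)} allows $\pm1/|x|$, $\pm e^{-|x|^2}$ and $\log|x|$ for every $m>3/2$. Compared with \cite{CWZ}, we need no integrability of $K$ at infinity and no growth rate of $\Phi$. We do ask for $C^1$ potentials, pointwise decay of $\nabla K$ and, if $m<2$, slightly more integrability of $\nabla K$ at the origin.
\item[ii)] Since $\frac{2(m-1)}m-\frac13<m-1$, Sobolev's embedding gives $K\in L^\varsigma(B_1)$ for some $\varsigma>\max\{1,\frac1{m-1}\}$. For densities of given mass, Young's inequality and interpolation yield
\[
\iint_{|x-y|<1}|K(x-y)|\vr(x)\vr(y)\,dx\,dy\le C\|\vr\|_m^{m/(\varsigma(m-1))}.
\]
The exponent is less than $m$, so the internal energy controls the negative part of the interaction energy, as in \cite[Remark 2.1]{CWZ}.
\end{itemize}
\end{Remark}

Let $D^{1,2}_0(\Omega)\subset L^6$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$. The initial data have mass $0<M_0<\infty$, and all terms of $E(0)$ are finite.

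\begin{Definition}\label{Dsol}
A \emph{weak solution} is a pair $(\vr,\vu)$ such that, for every $T>0$,
\[
0\le\vr\in L^\infty(0,T;L^1)\cap C_{weak}([0,T];L^m),\qquad \vu\in L^2(0,T;D^{1,2}_0(\Omega)),
\]
and the following hold.
\begin{itemize}
\item[i)] The continuity equation holds in $\mathcal D'((0,\infty)\times\R^3)$. So does
\[
\partial_tb(\vr)+\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu
\]
for every $b\in C^1$ that is constant for large arguments.
\item[ii)] The momentum equation holds in $\mathcal D'((0,\infty)\times\Omega)$, and the initial data are attained weakly.
\item[iii)] $E(t)+\mu\int_0^t\|\nabla\vu\|_2^2\le E(0)$ for a.e.\ $t>0$.
\end{itemize}
\end{Definition}

\begin{Remark}
Our results apply to every weak solution, and we claim nothing new about existence. For that see \cite[Theorems 2.1 and 2.2]{CWZ}, and \cite{DFPS} for Newtonian attraction in $\R^3$. In the construction of \cite{CWZ} by expanding balls, the growth of $\Phi$ serves to bound the tails of $\vr$. On finite time intervals this also follows from the continuity equation, which gives $\int_{|x|>2R}\vr(t)\le\int_{|x|>R}\vr(0)+Ct/R$.
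\end{Remark}

A \emph{stationary density} is a distributional solution $0\le\sigma\in L^1\cap L^m\cap L^\infty_{loc}(\R^3)$ of \eqref{stat} with $\int\sigma\,|K|*\sigma<\infty$. Under {\bf(HF)} and {\bf(HA)}, a bounded stationary density of mass $M>0$ is a translate of a radial, compactly supported function $\sigma_M$ determined by $M$; see Lemma \ref{Lclass}. In the Newtonian case $\sigma_M$ is the Lane--Emden star.

\begin{Theorem}\label{T1}
Assume {\bf(HF)} and {\bf(HA)}. For every weak solution there are $J\in\{0,1,2,\dots,\infty\}$ and $J$ masses $M_1\ge M_2\ge\dots>0$ and paths $x_j$, with
\[
\sum_{j\ge1}M_j\le M_0,\qquad \dot x_j\in L^2(0,\infty),\qquad |x_i(t)-x_j(t)|\to\infty\quad(i\ne j),
\]
such that $\vr(t,\cdot+x_j(t))\to\sigma_{M_j}$ in $L^1_{loc}$ as $t\to\infty$. For $1<p<m$ there are $C,\alpha>0$ such that, for every finite $N\le J$,
\begin{equation}\label{resol}
\limsup_{t\to\infty}\Big\|\vr(t)-\sum_{j=1}^N\sigma_{M_j}(\cdot-x_j(t))\Big\|_p\le CM_{N+1}^{\alpha},
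\end{equation}
where $M_{J+1}=0$ if $J<\infty$. Furthermore:
\begin{itemize}
\item[i)] If $k(r)\to\infty$, then $J=1$, $M_1=M_0$, and $\|\vr(t)-\sigma_{M_0}(\cdot-x_1(t))\|_p\to0$ for $1\le p<m$.
\item[ii)] If $k(r)\to0$, then $\sum_{j\ge1}\F[\sigma_{M_j}]\le E(0)$. In particular, $J\ge1$ if $E(0)<0$.
\item[iii)] If $k(r)=-1/r$ and $E(0)\le\theta\F[\sigma_{M_0}]$ with $0<\theta\le1$, then $M_1\ge\theta^{\frac{3m-4}{2m-2}}M_0$.
\end{itemize}
\end{Theorem}

Part iii) expresses asymptotic stability of the Lane--Emden family, without symmetry and with or without damping. A solution of nearly minimal energy converges, in a moving frame, to one star carrying nearly all the mass.

In the next definition, and whenever we discuss stationary densities, topological notions are relative to $\cO$. The outer normal is denoted by $\mathbf n$.

\begin{Definition}
A vector $e$ is a \emph{descent direction} for $V\in C^1$ at $x\in\cO$ if $e\cdot\nabla V(x)<0$ and, in case $x$ lies on the wall of $\Omega$, also $e\cdot\mathbf n(x)<0$. A point without descent directions is \emph{critical}. A \emph{barrier} for a stationary density $\sigma$ is a compact set $\Gamma\subset\cO\setminus\supp\sigma$ containing no critical point of $V_\sigma$. A \emph{trap} is a bounded open subset of $\cO$ whose boundary is a barrier.
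\end{Definition}

Critical points form a closed set. Those in $\Omega$ are the zeros of $\nabla V$, and at those on the wall the tangential gradient of $V$ vanishes.

\begin{Theorem}\label{T2}
Assume {\bf(HC)} or {\bf(HB)}. For every weak solution the trajectory $\{\vr(t)\}_{t\ge0}$ is relatively compact in $L^p$, $1\le p<m$. Its set $\omega(\vr)$ of limit points as $t\to\infty$ consists of stationary densities of mass $M_0$. In each of the following cases $\vr(t)$ converges in $L^p$ to a single stationary density.
\begin{itemize}
\item[i)] $K=0$ and $\Phi\in C^3(\cO)$.
\item[ii)] Some $\sigma\in\omega(\vr)$ has traps $U_1,\dots,U_N$, $N\ge0$, with this property: $\sigma$ is isolated in $L^1$ among those elements of $\omega(\vr)$ that vanish near every $\partial U_i$ and have the same mass as $\sigma$ in every $U_i$.
\item[iii)] $\int fK*f\ge0$ for all bounded, compactly supported $f$ of mean zero, and some $\sigma\in\omega(\vr)$ has compact support, with no critical point of $V_\sigma$ on $\partial\{\sigma>0\}$.
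\end{itemize}
\end{Theorem}

Case i) imposes nothing on the level sets of $\Phi$. Case ii) with $N=0$ contains the case of a unique equilibrium. For $N\ge2$ it shows that continua created by redistributing mass among traps do not prevent convergence. Case iii) includes Coulomb and Gaussian repulsion.

Definition \ref{Dsol} does not require the energy to be monotone, so we state the endpoint $p=m$ separately.

\begin{Proposition}\label{Pend}
The convergence statements of both theorems hold for $p=m$ if the norms are averaged over $(t,t+1)$. Suppose that $E$ coincides a.e.\ with a nonincreasing function, as for the finite energy solutions of \cite{FNP}, and that $|\nabla\Phi|^2\le C(1+\Phi)$. Then no averaging is needed, and $\operatorname{ess\,lim}_{t\to\infty}\int\vr|\vu|^2=0$.
\end{Proposition}

\begin{Remark}\label{Rlim}
Mass can be lost in Theorem \ref{T1}: if $m=2$ and $\|K\|_1\le2a$, then $J=0$ for every solution; see the end of Section \ref{S51}. We do not decide whether mass can be lost in the Newtonian case, or whether $J\ge2$ occurs. We obtain no rates. We also do not treat $m\le3/2$, for which existence results have recently been announced \cite{HPZ}.
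\end{Remark}

\section{Uniform estimates and asymptotic compactness}\label{S3}

Fix a weak solution in any of the three settings. Constants may depend on this solution, but never on time. Put
\[
D(t)=\|\nabla\vu(t)\|_2,\qquad m_0=\min\{m,2\},\qquad \frac1s=\frac23-\frac1{m_0}>0 .
\]

\subsection{Basic bounds and test fields}
Since $\vr\vu\in L^2(0,T;L^1)$, the mass is conserved and $\vr(t)$ is tight on bounded time intervals. A weakly continuous renormalized solution is continuous in $L^1_{loc}$ \cite[Chapter 6]{NS04}, so $\vr\in C([0,\infty);L^1)$. The energy inequality, Remark \ref{Rhyp} ii) and Fatou's lemma give
\begin{equation}\label{bounds}
\sup_{t\ge0}\int\big(\vr^m+\vr\Phi+\vr\,|K|*\vr\big)dx+\int_0^\infty D^2dt\le C.
\end{equation}
By the H\"older and Sobolev inequalities,
\begin{equation}\label{mom}
\|\vr\vu\|_1+\|\vr\vu\|_{6/5}\le CD,\qquad \|\vr|\vu|^2\|_1+\|\vr|\vu|^2\|_{s'}\le CD^2 .
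\end{equation}
The function $\nabla K$ lies in $L^{m_0/(2m_0-2)}(B_1)$ and is bounded elsewhere. Hence, for $f\ge0$,
\begin{equation}\label{young}
\int f\,|\nabla K|*f\le C\|f\|_{m_0}^2+C\|f\|_1^2 .
\end{equation}
In particular, $\vr(|\nabla K|*\vr+|\nabla\Phi|)$ is bounded in $L^1$.

A \emph{test field} is a vector field $\vw$, compactly supported in $t\in(0,\infty)$ and vanishing outside $\Omega$, such that $\vw\in L^\infty_tL^6_x$, $\nabla\vw\in L^\infty_tL^2_x$, $\partial_t\vw\in L^2_tL^6_x$ and
\[
\mathcal N(\vw):=\operatorname*{ess\,sup}_t\big(\|\vw\|_\infty+\|\Div\vw\|_\infty+\|\nabla\vw\|_s\big)<\infty .
\]
Such fields may be used in the momentum equation. If $\Omega=\R^3$, cut off at $|x|\sim R$; the errors vanish as $R\to\infty$ because $\vw\in L^6\cap L^\infty$. If $\Omega$ is bounded, split $\vw$ by a partition of unity and translate each piece slightly into $\Omega$. Then mollify. These operations keep $\vw$ and $\Div\vw$ bounded, so the force and pressure terms converge. By \eqref{mom} we obtain
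\begin{equation}\label{test}
\Big|\iint\big(a\vr^m\Div\vw-\vr\nabla V_\vr\cdot\vw\big)\Big|
\le C\int\Big(D\big(\|\nabla\vw\|_2+\|\partial_t\vw\|_6\big)+D^2\|\nabla\vw\|_s\Big)dt .
\end{equation}

We call $b=b(x,\vr(t,x))$ \emph{admissible} if $b(x,z)$ is $C^1$, is independent of $z$ for large $z$ locally uniformly in $x$, and satisfies
\[
|b|+|\nabla_xb|+|z\partial_zb|\le C\min\{1,z\}.
\]
Approximating $b$ locally in $C^1$ by sums of products $\phi(x)\tilde b(z)$, we get from the renormalized equation
\begin{equation}\label{ren}
\partial_tb+\Div(b\vu)=R_b,\qquad \|R_b\|_1+\|R_b\|_2+\|b\vu\|_1+\|b\vu\|_6\le CD,
\end{equation}
where $R_b=(\nabla_xb)(x,\vr)\cdot\vu+(b-\vr\partial_zb)\Div\vu$. In particular, $|\frac d{dt}\int b|\le CD$.

If $\Omega=\R^3$, let $\B=\nabla\Delta^{-1}$ and $\langle f\rangle=0$. If $\Omega$ is bounded, let $\langle f\rangle$ be the mean of $f$, and let $\B f$ be Bogovski\u\i's field with zero trace and divergence $f-\langle f\rangle$. In both cases, for $1<r<\infty$,
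\begin{equation}\label{bog}
|\B f|\le C|x|^{-2}*|f|,\qquad\|\nabla\B f\|_r\le C_r\|f\|_r,\qquad\|\B\Div\mathbf F\|_6\le C\|\mathbf F\|_6 .
\end{equation}
The last bound holds when $\Div\mathbf F\in L^2$ and $\mathbf F$ has zero normal trace; see \cite{Bog} and \cite[Section 3.3]{NS04}. The first follows from the explicit kernel on star-shaped domains, since the usual splitting of $f$ has pieces bounded by $|f|+C\|f\|_1$. Mollifying \eqref{ren} in time and using \eqref{bog}, we find
\begin{equation}\label{bogt}
\|\partial_t\B b\|_6\le CD\qquad\text{for admissible }b.
\end{equation}

\subsection{The region of high density}
Fix smooth nondecreasing functions $\beta$ and $\mathcal T$ on $[0,\infty)$ as follows. We take $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. We take $\mathcal T(z)\le z$, with equality on $[0,2]$, and $\mathcal T$ constant on $[4,\infty)$. For $L\ge1$ set
\[
\ell=L(1+\Phi)^2,\quad \br=\ell\,\mathcal T(\vr/\ell),\quad P=a\br^m,\quad \vg=\nabla K*\br+\nabla\Phi,\quad Y(t)=\int\vr^m\beta(\vr/\ell)\,dx .
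\]
Thus $\br\le\min\{\vr,4\ell\}$, and $\br=\vr$ where $\vr\le2\ell$. Since $|\nabla\ell|\le C\ell$, the values of $\ell$ on any unit ball are comparable.

\begin{Lemma}\label{Ldense}
If $L$ is large enough, then $\int_0^\infty Y\,dt<\infty$. Moreover,
\begin{equation}\label{err}
\|\vr-\br\|_1+\|a\vr^m-P\|_1+\|\vr\nabla V_\vr-\br\vg\|_1\le CY .
\end{equation}
\end{Lemma}

\begin{proof}
Constants in this proof do not depend on $L$. The exponent conjugate to $m_0/(2m_0-2)$ is $m_0/(2-m_0)$. Interpolating between $L^{m_0}$ and $L^\infty$ on unit balls, and using $|\nabla\Phi|\le C\ell^{1/2}$, we get
\begin{equation}\label{gbound}
|\nabla K|*\br+|\nabla\Phi|\le C\ell^{m_0-1}.
\end{equation}
The function $f=\vr-\br$ vanishes unless $\vr>2\ell$. By \eqref{gbound}, \eqref{young} and the evenness of $|\nabla K|$,
\[
\|\vr\nabla V_\vr-\br\vg\|_1\le C\int f\ell^{m_0-1}+C\|f\|_{m_0}^2+C\|f\|_1^2\le CY .
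\]
Here we used $m_0\le2$ and the boundedness of $Y$. The other two bounds in \eqref{err} are immediate.

Let $b=\beta(\vr/\ell)$, which is admissible, and $\vv=\B b$. Since $|\{b>0\}|\le M_0/L$, \eqref{bog} gives $\|\vv\|_\infty\le CL^{-1/3}$. Splitting at $|x-y|=\ell(x)^{-1/2}$ and using the bound on $\|\vr\|_{3/2}$, we have
\[
\int_{B_1(x)}|x-y|^{-2}\br(y)\,dy\le C\ell(x)^{1/2}.
\]
Together with \eqref{gbound} and $\|\br\vg\|_1\le C$, this yields
\[
|x|^{-2}*(\br|\vg|)\le C\ell^{m_0-1/2}\le CL^{-1/2}\ell^m.
\]
As $\ell<\vr$ wherever $b>0$, Fubini's theorem and \eqref{err} give
\[
\Big|\int\vr\nabla V_\vr\cdot\vv\Big|\le CY\|\vv\|_\infty+CL^{-1/2}\int b\,\ell^m\le CL^{-1/3}Y .
\]
Also $\int\vr^m\Div\vv=Y-\langle b\rangle\int\vr^m\ge(1-CL^{-m})Y$, and $\|\nabla\vv\|_2\le CY^{1/2}$.

Apply \eqref{test} to $\psi(t)\vv$, where $\psi\in C_c^\infty(0,T+1)$ equals $1$ on $[1,T]$, $0\le\psi\le1$ and $|\psi'|\le2$. By \eqref{bogt},
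\[
(a-CL^{-1/3})\int\psi Y\,dt\le C\int\big(\psi DY^{1/2}+D^2+D|\psi'|\big)dt .
\]
For large $L$, Young's inequality and \eqref{bounds} bound $\int_1^TY$ independently of $T$.
\end{proof}

We fix such an $L$ and define, for $t\ge2$,
\[
\ep(t)^2=\int_{t-2}^{t+2}(D^2+Y)\,dt' .
\]
Then $\ep(t)\to0$. By \eqref{test} and \eqref{err}, every test field supported in $(t-2,t+2)$ satisfies
\begin{equation}\label{master}
\Big|\iint\big(P\Div\vw-\br\vg\cdot\vw\big)\Big|\le C\ep(t)\big(\|\nabla\vw\|_{L^2_tL^2_x}+\|\partial_t\vw\|_{L^2_tL^6_x}\big)+C\ep(t)^2\mathcal N(\vw).
\end{equation}
The functions $\br$, $P$ and $P^2$ become admissible after multiplication by a cutoff in $C_c^\infty(\R^3)$. Under {\bf(HF)} no cutoff is needed, because $\ell$ is constant.

\subsection{Limit profiles}
A \emph{shift} is any $y\in\R^3$ under {\bf(HF)}, and is $y=0$ otherwise. On densities of mass at most $M_0$, the norm $\|f\|_*=\int e^{-|x|}|f|\,dx$ induces the topology of $L^1_{loc}(\R^3)$. A \emph{limit profile} is a limit in this norm of $\vr(t_n,\cdot+y_n)$, where $t_n\to\infty$ and the $y_n$ are shifts. Let $\zeta_h$ be a standard radial mollifier supported in $B_h$, and put $S_hf=f-\zeta_h*f$.

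\begin{Lemma}\label{Lcomp}\
\begin{itemize}
\item[i)] $\|\vr(t)-\br(t)\|_p\to0$ as $t\to\infty$, for $1\le p<m$.
\item[ii)] Let $\chi\in C_c^\infty(\Omega)$, or let $\chi=1$ under {\bf(HF)}. Then for $0<h\le1$,
\begin{equation}\label{equi}
\limsup_{t\to\infty}\|S_h(\chi P(t))\|_2^2\le C_\chi h .
\end{equation}
\item[iii)] Every sequence $\vr(t_n,\cdot+y_n)$ as above has a convergent subsequence. Every limit profile $\sigma$ is a stationary density with $\sigma\le4\ell$. If $\vr(t_n,\cdot+y_n)\to\sigma$, then, uniformly for $|t-t_n|\le2$, we have $\br(t,\cdot+y_n)\to\sigma$ in $L^1_{loc}$ and $\vg(t,\cdot+y_n)\to\nabla V_\sigma$ locally uniformly.
\end{itemize}
\end{Lemma}

\begin{proof}
i) The function $t\mapsto\int\beta(\vr/\ell)$ is bounded by $Y$, and its derivative is bounded by $CD$. It therefore tends to zero, and so does $|\{\vr>2\ell\}|$. Now use H\"older's inequality.

ii) Put $f=\chi P$ and $\vv=\nabla\Delta^{-1}S_h^2f$. By Newton's theorem, the kernel of $\nabla\Delta^{-1}S_h$ is supported in $B_h$ and bounded by $|x|^{-2}$. Hence $\|\vv\|_\infty\le Ch$. Also $\|\partial_t\vv\|_6\le CD$ by \eqref{ren}.

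Use $\vw=\psi\chi\vv$ in \eqref{master}, with a time cutoff $\psi\ge0$ equal to $1$ on $[t-1,t+1]$. Since $\int fS_h^2f=\|S_hf\|_2^2$, we obtain
\[
\int_{t-1}^{t+1}\|S_hf\|_2^2\,dt'\le C(h+\ep(t)).
\]
Finally, $\|S_hf\|_2^2=\int f^2-\int f\,(2\zeta_h-\zeta_h*\zeta_h)*f$. By \eqref{ren} for $f^2$ and $f$, its time derivative is bounded by $C_hD$. Its oscillation on $[t-1,t+1]$ thus tends to zero, and \eqref{equi} follows.

iii) For fixed $h$, the functions $\zeta_h*(\chi P)$ are uniformly bounded and uniformly Lipschitz in $x$. So \eqref{equi} makes $P(t_n,\cdot+y_n)$ relatively compact in $L^2_{loc}(\Omega)$. Extract an a.e.\ convergent subsequence. By i) and the $L^m$ bound, $\vr(t_n,\cdot+y_n)$ converges in $L^1_{loc}(\R^3)$ to some $\sigma\le4\ell$.

For $\phi\in C_c^\infty(\R^3)$ we have $|\frac d{dt}\int\vr\phi|\le CD\|\nabla\phi\|_\infty$. Thus, if $|t_n'-t_n|\le2$, then $\vr(t_n',\cdot+y_n)\to\sigma$ in distributions, and hence in $L^1_{loc}$ by the compactness just proved.

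To treat $\vg$, split $\nabla K$ into its parts on $|x|<\delta$, on $\delta\le|x|\le1/\delta$ and on $|x|>1/\delta$. The first is small in $L^1$ and acts on locally bounded densities. The second is bounded and compactly supported. The third is small in $L^\infty$ and acts on densities of bounded mass. This gives the locally uniform convergence.

Taking $\vw=\psi(t-t_n)\boldsymbol\phi(x-y_n)$ in \eqref{master}, with fixed smooth $\psi$ and $\boldsymbol\phi$, gives \eqref{stat}. The integrability of $\sigma$ follows from \eqref{bounds} and Fatou's lemma.
\end{proof}

\section{The mass flux through vacuum}\label{S4}

\subsection{A local estimate}
Let $\|\cdot\|_{-1}$ be the norm of the dual of $D^{1,2}_0(\Omega)$, and put $[f]=(\int\|f(t)\|_{-1}^2dt)^{1/2}$. We shall use that $\|f\|_{-1}\le C\|f\|_{6/5}$, and that
\begin{equation}\label{lattice}
|f|\le F\quad\Longrightarrow\quad\|f\|_{-1}\le\|F\|_{-1}.
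\end{equation}
The latter holds because $\int f\phi\le\int F|\phi|$. For $t_0\ge2$, $x_0\in\cO$ and $0<\tau\le1$, write
\[
Q_\tau=(t_0-\tau,t_0+\tau)\times B_\tau(x_0),\qquad X(\tau)=\|P\|_{L^2(Q_\tau)}+[\br1_{Q_\tau}].
\]

\begin{Lemma}\label{Lkey}
Let $0<r\le1$ and $\gamma>0$. Let $\mathcal C$ be a nonempty open cone with vertex $0$ such that
\begin{equation}\label{cone}
y\in\Omega\cap B_r(x_0),\quad x\in B_r(x_0),\quad x-y\in\mathcal C\quad\Longrightarrow\quad x\in\Omega .
\end{equation}
There are $\eta,C>0$, independent of $t_0$ and under {\bf(HF)} also of $x_0$, with the following property. If
\begin{equation}\label{small}
\vg\cdot z\le-\gamma|z|\ \text{ in $Q_r$ for all }z\in\mathcal C,\qquad X(r)\le\eta,
\end{equation}
then
\begin{equation}\label{key}
X(r/2)\le C\ep(t_0),\qquad \iint_{Q_{r/2}}\vr|\vu|\le C\ep(t_0)^2 .
\end{equation}
If $\Omega=\R^3$, then also $\iint_{Q_{r/2}}\vr D\le C\ep(t_0)^2$.
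\end{Lemma}

\begin{proof}
Write $\ep=\ep(t_0)$. Let $r/2\le\tau<\tau+h\le r$, and let $Z\in(0,1]$ satisfy $Z\ge\max\{X(\tau+h),\ep\}$. In Steps 1--3 we prove
\begin{equation}\label{step}
X(\tau)^2\le C_1W,\qquad W:=h^{-3}Z^2\big(\ep/Z+Z^{1/12}\big).
\end{equation}
Put $Q'=Q_{\tau+h/2}$. Choose $\chi\in C_c^\infty(Q')$ equal to $1$ on $Q_\tau$, and $\tilde\chi\in C_c^\infty(Q_{\tau+h})$ equal to $1$ on $Q'$. Both take values in $[0,1]$ and have first derivatives bounded by $C/h$. For $b=\br$ and $b=P$, \eqref{ren} gives
\begin{equation}\label{loc}
\partial_t(\chi b)=b\,\partial_t\chi+F-\Div(\chi b\vu),\qquad
\|F\|_{6/5}+\|F\|_2+\|\chi b\vu\|_2+\|\chi b\vu\|_6\le\frac{CD}h .
\end{equation}

\emph{Step 1: the localization error is superlinear.}
Testing \eqref{ren} for $P^2$ with $\tilde\chi$ gives
\[
\sup_t\int\tilde\chi P^2\,dx\le Ch^{-1}(Z^2+\ep)\le CZ/h .
\]
Let $\delta=Z^{1/(4m)}$. Every time slice of $Q'\cap\{\br>\delta\}$ then has measure at most $CZ^{1/2}/h$. On this set we estimate $P$ in $L^{6/5}$ by H\"older's inequality. Elsewhere we use $P\le a\delta^{m-1}\br$ and \eqref{lattice}. Since $\frac{m-1}{4m}\ge\frac1{12}$,
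\[
[P1_{Q'}]\le C(Z^{1/2}/h)^{1/3}Z+a\delta^{m-1}Z\le Ch^{-1}Z^{13/12}.
\]
Now let $v\in L^2_tL^6_x$ vanish on $B_r(x_0)\setminus\Omega$ and satisfy $\|\nabla v\|_{L^2_tL^2_x}\le CZ$. Then $\tilde\chi|v|$ has norm at most $CZ/h$ in $L^2_tD^{1,2}_0(\Omega)$. Therefore
\begin{equation}\label{cut}
\iint P|\nabla\chi||v|\le Ch^{-3}Z^{2+1/12}\le CW .
\end{equation}

\emph{Step 2: the pressure.}
Choose a smooth $\vartheta\ge0$ on the unit sphere, supported in $\mathcal C$ and of integral $1$. Set
\[
\mathbf G(z)=\frac z{|z|^3}\,\vartheta\Big(\frac z{|z|}\Big),\qquad \vv=\mathbf G*(\chi P),\qquad\vw=\chi\vv .
\]
The divergence of $\mathbf G$ is the Dirac mass, so $\Div\vv=\chi P$. The kernel $\mathbf G$ is homogeneous of degree $-2$ and smooth away from $0$. Hence $f\mapsto\mathbf G*f$ maps $L^2$ to $L^6$, and $f\mapsto\nabla(\mathbf G*f)$ is bounded on $L^p$, $1<p<\infty$, by the Calder\'on--Zygmund theorem.

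By \eqref{cone}, $\vv$ vanishes on $B_r(x_0)\setminus\Omega$. By \eqref{loc} and the boundedness of $\chi P$, $\vw$ is a test field with
\begin{equation}\label{wb}
\|\nabla\vw\|_{L^2_tL^2_x}+\|\partial_t\vw\|_{L^2_tL^6_x}\le CZ/h,\qquad\mathcal N(\vw)\le C/h .
\end{equation}
The right side of \eqref{master} is thus at most $C\ep Z/h\le CW$.

By \eqref{small} the field $\vv$ points downhill: $\vg\cdot\vv\le0$ in $Q_r$. Consequently
\[
P\Div\vw-\br\vg\cdot\vw\ge\chi^2P^2-P|\nabla\chi||\vv|,
\]
and \eqref{cut} yields
\begin{equation}\label{Pest}
\iint\chi^2P^2\le CW .
\end{equation}

\emph{Step 3: the density.}
Let $v(t)\in D^{1,2}_0(\Omega)$ solve $-\Delta v=\chi\br$. Then $v\ge0$, $v$ is bounded in $W^{1,\infty}$, and
\[
\int\chi\br\,v=\|\nabla v\|_2^2=\|\chi\br\|_{-1}^2,\qquad\|\partial_tv\|_6\le C\|\partial_t(\chi\br)\|_{-1}.
\]
Fix a unit vector $e\in\mathcal C$. By \eqref{loc} and \eqref{lattice}, $\vw=\chi v\,e$ is again a test field satisfying \eqref{wb}. Using \eqref{small}, \eqref{master} and \eqref{cut}, we get
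\[
\gamma[\chi\br]^2\le-\iint\br\vg\cdot\vw\le\|\chi P\|_{L^2_tL^2_x}[\chi\br]+CW .
\]
With \eqref{Pest} this gives $[\chi\br]^2\le CW$, and \eqref{step} is proved.

\emph{Step 4: iteration.}
Let $\eta\le1$, $Z_i=2^{-i}\eta$ and $\tau_0=r$. For those $i\ge0$ with $\ep\le\eta Z_i$, put
\[
h_i^3=4C_1\big(\ep/Z_i+Z_i^{1/12}\big),\qquad\tau_{i+1}=\tau_i-h_i .
\]
Summing two geometric series, we find $\sum h_i\le C(\eta^{1/3}+\eta^{1/36})$. Fix $\eta$ so small that this is at most $r/2$. By \eqref{step}, $X(\tau_i)\le Z_i$ then implies $X(\tau_{i+1})\le Z_{i+1}$.

At the first index $i$ with $\ep>\eta Z_i$ we obtain $X(r/2)\le Z_i<\ep/\eta$. If there is no such index, then $X(r/2)=0$. This proves the first bound in \eqref{key}.

Finally, with $B=B_{r/2}(x_0)$, \eqref{err} and \eqref{mom} give
\[
\int_B\vr|\vu|\le\|\br1_B\|_{-1}D+\|\vr-\br\|_1^{1/2}\|\vr|\vu|^2\|_1^{1/2}\le\big(\|\br1_B\|_{-1}+CY^{1/2}\big)D .
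\]
If $\Omega=\R^3$, we also have $\int_B\vr\le C\|\br1_B\|_{-1}+CY^{1/2}$. The Cauchy--Schwarz inequality in time finishes the proof.
\end{proof}

\subsection{Barriers do not leak}

\begin{Proposition}\label{Pleak}
Let $\Sigma$ be a $\|\cdot\|_*$-compact set of limit profiles, and let $\Gamma$ be a barrier for each of them. There is $\delta_0>0$ with the following properties.
\begin{itemize}
\item[i)] Every limit profile within distance $\delta_0$ of $\Sigma$ vanishes near $\Gamma$.
\item[ii)] Let $t_n\to\infty$ and $t_n<T_n\le\infty$. Let $z_n$ be absolutely continuous paths of shifts with $|\dot z_n|\le C_0D$. If $\vr(t,\cdot+z_n(t))$ stays within distance $\delta_0$ of $\Sigma$ for $t_n\le t<T_n$, then
\[
\int_{t_n}^{T_n}\int_{z_n(t)+\Gamma}\vr\,\big(|\vu|+|\dot z_n|\big)\,dx\,dt\to0 .
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $\sigma\in\Sigma$ and $x_0\in\Gamma$. Take a narrow cone $\mathcal C$ around a descent direction of $V_\sigma$ at $x_0$. For small $r$ and $\gamma$, \eqref{cone} holds, and on $B_r(x_0)$ we have $\sigma=0$ and $\nabla V_\sigma\cdot z\le-2\gamma|z|$ for $z\in\mathcal C$.

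If $t$ is large and $\|\vr(t,\cdot+y)-\sigma\|_*$ is small, then \eqref{small} holds in the cylinder centered at $(t,y+x_0)$. Indeed, a sequence of counterexamples would contradict Lemma \ref{Lcomp} iii), since $\br$ is bounded in these cylinders.

Cover $\Gamma$ by finitely many balls $B_{r/4}(x_0)$, and then cover $\Sigma$ by finitely many small neighborhoods of its points. Lemma \ref{Lkey} provides $\delta_0,r_0,C>0$ such that, whenever $t$ is large and $\vr(t,\cdot+y)$ is within $2\delta_0$ of $\Sigma$,
\begin{equation}\label{window}
\int_{t-r_0}^{t+r_0}\int_{y+\Gamma+B_{r_0}}\big(P^2+\vr|\vu|\big)\le C\ep(t)^2 .
\end{equation}
If $\Omega=\R^3$, we may add $\vr D$ to the integrand. Passing to the limit in the term $P^2$ by Lemma \ref{Lcomp} iii) proves i).

For ii), note that $|z_n(t')-z_n(t)|\le C\ep(t)<r_0$ if $|t'-t|\le r_0$ and $n$ is large. Sum \eqref{window} over the times $t=t_n+ir_0<T_n$, $i\ge0$, with $y=z_n(t)$. The integral in ii) is then at most $C\int_{t_n-2}^\infty(D^2+Y)$, which tends to zero.
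\end{proof}

\section{Long time asymptotics}\label{S5}

Put $H(z)=\frac{am}{m-1}z^{m-1}$. If $\sigma$ is a stationary density, then $V_\sigma\in C^1$. By \eqref{stat}, $\sigma^m$ is locally Lipschitz on $\cO$, so $\sigma$ is continuous there. We call the components of $\{\sigma>0\}$ \emph{lakes}. On each lake $H(\sigma)+V_\sigma$ equals a constant $c$, its \emph{level}. Since $V_\sigma=c$ on the boundary of the lake, the lake is a component of $\{x\in\cO:V_\sigma<c\}$.

\subsection{Equilibria without confinement}\label{S51}
In this subsection and the next we assume {\bf(HF)} and {\bf(HA)}. The following lemma collects known facts.

\begin{Lemma}\label{Lclass}
Every bounded stationary density of mass $M>0$ is a translate of a radial nonincreasing function $\sigma_M$. This function is determined by $M$, and $\{\sigma_M>0\}$ is a ball of finite radius.
\end{Lemma}

\begin{proof}
Theorem 2.2 of \cite{CHVY} applies to radial kernels with $k'>0$, $k'(r)\le C\max\{r^{-2},1\}$, and $k$ bounded or doubling at infinity. It states that every solution $0\le\sigma\in L^1\cap L^\infty$ of \eqref{stat} with $\sigma^m\in H^1_{loc}$ and $k(1+|x|)\sigma\in L^1$ is radially nonincreasing about some point. The last condition follows from $\int\sigma|K|*\sigma<\infty$, because $k$ is Lipschitz on $[1,\infty)$.

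Suppose that $\sigma>0$ everywhere, so that $H(\sigma)+V_\sigma$ is constant. This is impossible if $k\to\infty$. If $k\to0$, letting $|x|\to\infty$ gives $H(\sigma)=|K|*\sigma$, and we reach a contradiction in each case.
\begin{itemize}
\item For the Newtonian kernel, $\sigma^{m-1}\ge c/|x|$ at infinity, so $\sigma\notin L^1$.
\item For $m>2$, radial monotonicity gives $|K|*\sigma\ge c\sigma$ far from the center, so $\sigma^{m-2}\ge c'$ there.
\item For $m=2$, integration shows that $K\in L^1$, and then the Fourier transform of $|K|$ equals $2a$ near the origin. But it has a strict maximum there.
\end{itemize}

For $m\ge2$ and the smooth attractive kernels of {\bf(HA)}, \cite[Theorem 1.1]{DYY} states that there is at most one bounded steady state of unit mass, up to translation. Multiplying $K$ by a constant reduces general $a$ and $M$ to that case.

For the Newtonian kernel uniqueness is classical \cite{LY}. Indeed, $-\Delta H(\sigma)=4\pi\sigma$ in $\{\sigma>0\}$, so $\sigma$ is determined by its central value. The radial solutions are therefore the rescalings $\tau\sigma(\tau^{(2-m)/2}x)$, whose mass is proportional to $\tau^{(3m-4)/2}$.
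\end{proof}

In the Newtonian case, testing \eqref{stat} with $x$ gives $\F[\sigma_M]=a(\frac1{m-1}-3)\int\sigma_M^m<0$. By scaling,
\begin{equation}\label{scal}
\F[\sigma_M]=-c_*M^{\frac{5m-6}{3m-4}},\qquad c_*>0 .
\end{equation}
If $m=2$ and $k\to0$, the level of $\sigma_M$ is negative, so $2a\sigma_M<|K|*\sigma_M$ everywhere. Integration gives $2a<\|K\|_1$. This justifies the example in Remark \ref{Rlim}.

\subsection{Proof of Theorem \ref{T1}}
A \emph{cluster of mass $M>0$} is a path $x(\cdot)$ with $\dot x\in L^2(0,\infty)$ such that $\vr(t,\cdot+x(t))\to\sigma_M$ in $L^1_{loc}$ as $t\to\infty$. We first show that a profile seen along a sequence of times persists forever.

\begin{Lemma}\label{Lpers}
Let $\vr(t_n,\cdot+y_n)\to\sigma_M$ with $t_n\to\infty$. For large $n$ there are paths $z_n$ with $z_n(t_n)=y_n$, and vectors $c_n\to0$, such that
\begin{equation}\label{stay}
\sup_{t\ge t_n}\|\vr(t,\cdot+z_n(t))-\sigma_M\|_*\to0 ,
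\end{equation}
and $z_n+c_n$ is a cluster whose mass tends to $M$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
Let $\{\sigma_M>0\}=B_R$ and $\Gamma=\{R+1\le|x|\le R+2\}$. Since $k'>0$, we have $x\cdot\nabla V_{\sigma_M}>0$ on $\Gamma$, so $\Gamma$ is a barrier. Choose $\phi\in C_c^\infty(B_{R+2})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{R+1}$, and put
\[
\mathfrak m(f)=\int\phi f\,dx,\qquad\mathfrak b(f)=\int x\phi f\,dx .
\]
Take $\delta_0$ from Proposition \ref{Pleak} with $\Sigma=\{\sigma_M\}$. Decrease it so that $\|f-\sigma_M\|_*\le\delta_0$ implies $\mathfrak m(f)>M/2$.

A limit profile $\sigma$ within $\delta_0$ of $\sigma_M$ vanishes on $\Gamma$, has $\mathfrak m(\sigma)>0$, and has a connected positivity set. It is therefore supported in $B_{R+1}$, and Lemma \ref{Lclass} gives
\begin{equation}\label{ident}
\sigma=\sigma_{\mathfrak m(\sigma)}\big(\cdot-\mathfrak b(\sigma)/\mathfrak m(\sigma)\big).
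\end{equation}

Let $z_n=y_n$ for $t\le t_n$, and for later times let $z_n$ solve
\[
\dot z_n=\frac{\int\vr\vu\,\phi(x-z_n)\,dx}{\max\{M/2,\ \int\vr\,\phi(x-z_n)\,dx\}} .
\]
By \eqref{mom}, the right side and its Lipschitz constant in $z_n$ are at most $CD(t)$. So $z_n$ exists globally and $|\dot z_n|\le CD$. Put $\vr_n(t)=\vr(t,\cdot+z_n(t))$ and $\vu_n(t)=\vu(t,\cdot+z_n(t))$.

Given $0<\delta\le\delta_0$, let $T_n\le\infty$ be the first time after $t_n$ at which $\|\vr_n-\sigma_M\|_*=\delta$. For large $n$, the choice of $\dot z_n$ gives $\int\phi\vr_n(\vu_n-\dot z_n)=0$ on $(t_n,T_n)$. There the continuity equation yields
\[
\frac d{dt}\mathfrak m(\vr_n)=\int\vr_n(\vu_n-\dot z_n)\cdot\nabla\phi,\qquad
\frac d{dt}\mathfrak b(\vr_n)=\int x\,\vr_n(\vu_n-\dot z_n)\cdot\nabla\phi .
\]
By Proposition \ref{Pleak} ii), the total variations of $\mathfrak m(\vr_n)$ and $\mathfrak b(\vr_n)$ on $[t_n,T_n)$ tend to zero.

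If $T_n<\infty$ along a subsequence, then $\vr_n(T_n)$ accumulates at a limit profile $\sigma$ with $\|\sigma-\sigma_M\|_*=\delta$, $\mathfrak m(\sigma)=M$ and $\mathfrak b(\sigma)=0$. This contradicts \eqref{ident}. Since $\delta$ was arbitrary, \eqref{stay} follows.

For fixed large $n$, the functions $\mathfrak m(\vr_n(t))$ and $\mathfrak b(\vr_n(t))$ thus have limits $\mathfrak m_n$ and $\mathfrak b_n$ as $t\to\infty$. Moreover $\mathfrak m_n\to M$ and $c_n:=\mathfrak b_n/\mathfrak m_n\to0$. By compactness and \eqref{ident}, $\vr_n(t)\to\sigma_{\mathfrak m_n}(\cdot-c_n)$ as $t\to\infty$.
\end{proof}

\emph{Step 1: the list of clusters.}
Let $x,x'$ be clusters of masses $M,M'$. A finite limit point $z$ of $x(t)-x'(t)$ satisfies $\sigma_M=\sigma_{M'}(\cdot+z)$, so $z=0$ and $M=M'$. By continuity of the paths, either $x-x'\to0$ or $|x-x'|\to\infty$. In the first case we call the clusters equivalent.

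The masses of pairwise inequivalent clusters add up to at most $M_0$. We can therefore list representatives $x_1,x_2,\dots$ of all classes, with masses $M_1\ge M_2\ge\dots$. Let $J$ be their number.

\emph{Step 2: the list is complete.}
We claim that if $\vr(t_n,\cdot+y_n)\to\sigma\ne0$, then $y_n-x_j(t_n)$ converges along a subsequence, for some $j$.

After a fixed translation, $\sigma=\sigma_M$. Only finitely many classes have mass above $M/2$. So along a subsequence the clusters $z_n+c_n$ of Lemma \ref{Lpers} are all equivalent to one $x_j$. For large $n$ we then have $\lim_{t\to\infty}|z_n(t)-x_j(t)|=|c_n|<1$.

If $|y_n-x_j(t_n)|>1$ infinitely often, there are times $t_n'\ge t_n$ with $|z_n(t'_n)-x_j(t'_n)|=1$. By \eqref{stay}, $\sigma_M=\sigma_{M_j}(\cdot+z)$ for some $|z|=1$, which is impossible. The claim follows.

\emph{Step 3: the remainder.}
Let $\{\sigma_{M_j}>0\}=B_{R_j}$, and let $O(t)$ be the complement of $\bigcup_{j\le N}B_{R_j+2}(x_j(t))$. Then
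\begin{equation}\label{van}
\limsup_{t\to\infty}\sup_{y\in O(t)}\int_{B_1(y)}\vr(t)\le M_{N+1}.
\end{equation}
To see this, take $(t_n,y_n)$ realizing the left side, with a limit profile $\sigma$. If $\sigma\ne0$, Step 2 gives $\sigma=\sigma_{M_j}(\cdot+z)$ with $z=\lim(y_n-x_j(t_n))$. If $j\le N$, then $|z|\ge R_j+2$ and $\sigma=0$ on $B_1$. If $j>N$, the mass of $\sigma$ is at most $M_{N+1}$.

Since $P\le C\vr$, \eqref{van} gives
\[
\limsup_{t\to\infty}\|\zeta_h*P\|_{L^2(O(t))}^2\le\limsup_{t\to\infty}\|P\|_1\sup_{O(t)}\zeta_h*P\le Ch^{-3}M_{N+1}.
\]
Combine this with \eqref{equi} for $\chi=1$. Take $h=(M_{N+1}/M_0)^{1/4}$, or let $h\to0$ if $M_{N+1}=0$. We obtain
\[
\limsup_{t\to\infty}\int_{O(t)}\br^{2m}\le CM_{N+1}^{1/4}.
\]
On the $N$ balls, which are eventually disjoint, $\br(t,\cdot+x_j(t))\to\sigma_{M_j}$ in every $L^p$ with $p<\infty$. Interpolating with the mass on $O(t)$, we get \eqref{resol} with $\br$ in place of $\vr$, for $1<p\le m$. Lemma \ref{Lcomp} i) then gives \eqref{resol}.

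\emph{Step 4: the additional statements.}
Suppose that $k\to\infty$. By \eqref{bounds} there are points $y(t)$ with $(|K|*\vr(t))(y(t))\le C$. The family $\vr(t,\cdot+y(t))$ is then tight, so some limit profile has mass $M_0$. By Step 2, $J=1$ and $M_1=M_0$. Local convergence and equality of the masses give convergence in $L^1$. This proves i).

Suppose that $k\to0$. Young's inequality gives
\[
\Big|\int fK*g\Big|\le\|K\|_{L^2(B_R)}\|f\|_{4/3}\|g\|_{4/3}+|k(R)|\,\|f\|_1\|g\|_1 .
\]
Use \eqref{resol} with $p=4/3$, and let $t\to\infty$, then $N\to J$, then $R\to\infty$. This shows that $\int\vr K*\vr\to\sum_j\int\sigma_{M_j}K*\sigma_{M_j}$. By Fatou's lemma, $\liminf\int\vr^m\ge\sum_j\int\sigma_{M_j}^m$. The energy inequality now gives ii).

Finally, let $\nu=\frac{5m-6}{3m-4}$ in the Newtonian case. By ii) and \eqref{scal},
\[
\theta M_0^\nu\le\sum_{j\ge1}M_j^\nu\le M_1^{\nu-1}M_0,
\]
which is iii).\qed

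\subsection{Proof of Theorem \ref{T2}}
Under {\bf(HC)} or {\bf(HB)}, \eqref{bounds} makes the trajectory tight. Lemma \ref{Lcomp} and interpolation give its relative compactness and the description of $\omega(\vr)$. The set $\omega(\vr)$ is compact, and on it $\|\cdot\|_*$ and $\|\cdot\|_1$ induce the same topology.

We use Proposition \ref{Pleak} as follows. Let $\phi\in C_c^1(\R^3)$ satisfy $\nabla\phi=0$ on $\Omega\setminus\Gamma$. If $t_n\to\infty$ and $\vr(t)$ stays within $\delta_0$ of $\Sigma$ on $[t_n,T_n]$, then the continuity equation gives
\begin{equation}\label{cons}
\int\phi\,\big(\vr(T_n)-\vr(t_n)\big)\,dx\to0 .
\end{equation}

\emph{Case i).}
Suppose that $\sigma^\pm\in\omega(\vr)$ and $\sigma^-(x_0)<\sigma^+(x_0)$ at some $x_0$. Put $\xi^\pm=H(\sigma^\pm(x_0))+\Phi(x_0)$. The critical values of $\Phi$ form a closed set. It has measure zero by Sard's theorem, applied in $\Omega$ and on the wall. So there are $\xi^-<c_0<c<\xi^+$ such that $[c_0,c]$ contains no critical value.

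Let $U$ be the component of $\{x\in\cO:\Phi<c\}$ containing $x_0$. For $c'\in[c_0,c]$ define
\[
U_{c'}=U\cap\{\Phi<c'\},\qquad\mathcal M(c')=\int_{U_{c'}}H^{-1}(c'-\Phi)\,dx .
\]
Each $U_{c'}$ contains $x_0$, and $\mathcal M$ is strictly increasing.

Each $U_{c'}$ is also connected. Indeed, glue descent directions along the compact set $\{c_0\le\Phi\le c\}$ by a partition of unity. The forward flow of the resulting field preserves $\cO$, does not increase $\Phi$, and takes $U$ into $U_{c_0}$ in finite time. It thus carries a path in $U$ joining two points of $U_{c'}$ into $U_{c'}$, while the endpoints move within $U_{c'}$.

Consequently, if a stationary density $\sigma$ has a lake of level $c''>c_0$ that meets $U$, then this lake contains $U_{\min\{c'',c\}}$, and in particular $x_0$. Fix $c_0<c_1<c_2<c_3<c$. We draw three conclusions.
\begin{itemize}
\item The density $\sigma^-$ has no such lake, because $\xi^-<c_0$. Hence $\int_U\sigma^-\le\mathcal M(c_0)$.
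\item The density $\sigma^+$ has one of level $\xi^+>c$. Hence $\int_U\sigma^+>\mathcal M(c_1)$.
\item Every element of the compact set $\Sigma=\{\sigma\in\omega(\vr):\int_U\sigma\le\mathcal M(c_1)\}$ vanishes on $U\cap\{\Phi\ge c_1\}$.
\end{itemize}
So $\Gamma=U\cap\{c_2\le\Phi\le c_3\}$ is a barrier for every element of $\Sigma$. On $U$, let $\phi$ be a smooth function of $\Phi$, equal to $1$ where $\Phi\le c_2$ and to $0$ where $\Phi\ge c_3$. Set $\phi=0$ on $\cO\setminus U$.

Choose $t_n\to\infty$ with $\vr(t_n)\to\sigma^-$. Let $T_n$ be the first later time at which $\int_U\vr=\mathcal M(c_1)$. It is finite because $\sigma^+\in\omega(\vr)$. By compactness, the distance from $\vr(t)$ to $\Sigma$ tends to zero uniformly on $[t_n,T_n]$. If $\sigma$ is a limit point of $\vr(T_n)$, then \eqref{cons} gives
\[
\mathcal M(c_1)=\int_U\sigma=\int\phi\sigma=\int\phi\sigma^-\le\mathcal M(c_0).
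\]
This contradiction shows that $\omega(\vr)$ is a single point.

\emph{Case ii).}
A small closed neighborhood $\Gamma$ of $\bigcup_i\partial U_i$ is still a barrier for $\sigma$. Choose $\phi_i\in C_c^1(\R^3)$ equal to $1_{U_i}$ on $\cO\setminus\Gamma$, and take $\Sigma=\{\sigma\}$. Let $\vr(t_n)\to\sigma$.

If $\omega(\vr)\ne\{\sigma\}$, then for every small $\delta\le\delta_0$ there are first times $T_n>t_n$ with $\|\vr(T_n)-\sigma\|_*=\delta$. A limit point $\sigma'$ of $\vr(T_n)$ lies at distance $\delta$ from $\sigma$. It vanishes on $\Gamma$ by Proposition \ref{Pleak} i), and $\int_{U_i}\sigma'=\int_{U_i}\sigma$ by \eqref{cons}. Letting $\delta\to0$ contradicts the isolation of $\sigma$.

\emph{Case iii).}
We verify the hypothesis of ii). Write $V=V_\sigma$. The critical points of $V$ in $\supp\sigma$ form a compact subset $S$ of $\{\sigma>0\}$. Every lake contains a local minimum of $V$, and so meets $S$. Hence there are finitely many lakes $\Lambda_i$, with levels $c_i$.

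Let $x\in\partial\Lambda_i$, and let $e$ be a descent direction at $x$. Short segments in direction $e$ lead from all nearby points of $\{V\le c_i\}$, through $\{V<c_i\}$, into one small ball on which $V<c_i$. Near $x$ we thus have $\{V<c_i\}=\Lambda_i$ and $\{V\le c_i\}=\overline{\Lambda_i}$.

It follows that the $\overline{\Lambda_i}$ are disjoint. They have bounded open neighborhoods $U_i$, with disjoint closures, such that $V>c_i$ on $\overline{U_i}\setminus\overline{\Lambda_i}$ and $\overline{U_i}\setminus S$ contains no critical point. The $U_i$ are traps. Choose compact connected neighborhoods $S_i\subset\Lambda_i$ of $S\cap\Lambda_i$.

Let $\sigma'\in\omega(\vr)$ vanish near every $\partial U_i$ and have the same masses as $\sigma$ in the $U_i$. It then vanishes outside $\bigcup_iU_i$. Let $V'$ be $V_{\sigma'}$ plus a constant, chosen so that $V'(0)=V(0)$. As $\sigma'\to\sigma$, we have $V'\to V$ in $C^1_{loc}$, as in Lemma \ref{Lcomp}. Also $\sigma'\to\sigma$ uniformly, since \eqref{stat} makes $(\sigma')^m$ uniformly Lipschitz.

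For $\sigma'$ close to $\sigma$, the set $S_i$ therefore lies in a lake $\Lambda_i'$ of $\sigma'$ whose level $c_i'$ is close to $c_i$. Moreover $V'>c_i'$ on $\partial U_i$, and all critical points of $V'$ in $\overline{U_i}$ lie in $S_i$. Any lake of $\sigma'$, or component of $\{V'<c_i'\}$, that meets $U_i$ is contained in $U_i$ and contains a local minimum of $V'$. It thus meets $S_i$ and equals $\Lambda_i'$. So on $U_i$,
\[
H(\sigma)+V-c_i=(V-c_i)_+,\qquad H(\sigma')+V'-c_i'=(V'-c_i')_+ .
\]
Multiply the difference of these identities by $f=\sigma-\sigma'$, which has integral zero on each $U_i$. This gives
\[
\int\big(H(\sigma)-H(\sigma')\big)f+\int fK*f=-\sum_i\int_{U_i}\big((V-c_i)_+\sigma'+(V'-c_i')_+\sigma\big)\le0 .
\]
Since $H$ is strictly increasing, $f=0$.\qed

\subsection{Proof of Proposition \ref{Pend}}
For a constant $\Theta\ge1$, apply \eqref{test} to $\psi\,\B\beta(\vr/\Theta)$, with a time cutoff $\psi$ as in Lemma \ref{Lcomp}. We have $\|\B\beta(\vr/\Theta)\|_\infty+\langle\beta(\vr/\Theta)\rangle\le C\Theta^{-1/3}$ and $\|\vr\nabla V_\vr\|_1\le C$. Therefore
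\begin{equation}\label{ui}
\limsup_{t\to\infty}\int_{t-1}^{t+1}\int_{\{\vr>2\Theta\}}\vr^m\le C\Theta^{-1/3}.
\end{equation}
This uniform integrability upgrades the $L^1$ convergence of $\vr-\sigma$ in Theorem \ref{T2}, and of $\vr-\br$ in Theorem \ref{T1}, to time-averaged convergence in $L^m$. Recall that \eqref{resol} was proved for $\br$ with $p=m$.

For the second assertion, put $b=(\Theta\mathcal T(\vr/\Theta))^m$ and
\[
G(t)=\int\Big(\frac12\vr|\vu|^2+\frac a{m-1}(\vr^m-b)\Big)dx .
\]
The oscillation of $E-G$ on $[t-1,t]$ tends to zero. Indeed, the derivatives of $\int b$ and $\int\vr\Phi$ are bounded by $CD$, the latter because $\int\vr|\nabla\Phi|^2\le C$. For the interaction energy, split $K$ into a part supported near $0$ and a globally Lipschitz part. The first contributes arbitrarily little, uniformly in time. The contribution of the second has derivative bounded by $CD$.

Since $E$ is nonincreasing, \eqref{ui} and \eqref{mom} give, for a.e.\ $t$,
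\[
G(t)\le\int_{t-1}^tG\,dt'+o(1)\le C\Theta^{-1/3}+o(1).
\]
This proves the decay of the kinetic energy. By Fatou's lemma it also bounds $\int(\vr(t)-4\Theta)_+^m$ at every large time. So the preceding argument applies without averaging.\qed

\section{Extensions -- Alignment forces}\label{S6}

The damping was used only in \eqref{test}, through the bound $\|\kappa\vr\vu\|_{6/5}\le CD$. It can be replaced by the alignment force
\[
\mathbf f(x)=\vr(x)\int\Psi(x-y)\big(\vu(y)-\vu(x)\big)\vr(y)\,dy,\qquad 0\le\Psi\in L^\infty(\R^3)\ \text{even}.
\]
This force is dissipative, so Definition \ref{Dsol} remains appropriate. By \eqref{mom},
\[
\|\mathbf f\|_{6/5}\le\|\Psi\|_\infty\big(\|\vr\|_{6/5}\|\vr\vu\|_1+M_0\|\vr\vu\|_{6/5}\big)\le CD .
\]
Hence Theorems \ref{T1} and \ref{T2} and Proposition \ref{Pend} hold, with the same proofs, for every weak solution of the alignment system.

Under {\bf(HF)} this system is Galilean invariant. Assume {\bf(HA)}, and consider a flow that is a weak solution in the frame moving with a constant far-field velocity $\vu_\infty$. In the original frame it satisfies \eqref{resol} with $\dot x_j-\vu_\infty\in L^2(0,\infty)$. It therefore resolves into a dispersing remainder and flocks of fixed shapes, located at $x_j(t)=t\vu_\infty+o(\sqrt t)$. Convergence to flocks was sketched in \cite[Section 5]{CWZ}, assuming $\inf\Psi>0$ and conservation of momentum. Neither assumption is used here, and the velocity of the flocks is the one prescribed at infinity.

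\end{document}
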